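\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\g{{\mathfrak g}}
\def\cC{{\mathcal C}}
\def\db{\bar\partial}
\def\Ad{\mathrm{Ad}}
\def\supp{\mathrm{supp}}

\theoremstyle{plain}
\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{lm}[thry]{Lemma}
\newtheorem*{ThIntro}{Theorem \ref{Main}}
\newtheorem*{PrIntro}{Proposition \ref{Convex}}
\theoremstyle{remark}
\newtheorem{re}[thry]{Remark}
\newtheorem*{cl}{Claim}

\begin{document}

\title[Extending holomorphic bundles across a boundary]{Extending holomorphic bundles across a strictly pseudoconvex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smoothly bounded, strictly pseudoconvex open subset of a complex manifold $\Omega$, and let $\Pi$ be a differentiable principal bundle on $\Omega$ with complex structure group $G$. Teleman proved that every formally integrable bundle almost complex structure on $\Pi|_{\bar X}$ is the restriction of a holomorphic structure defined near $\bar X$.

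We give a short proof, for arbitrary $G$ and without compactness assumptions, which uses no boundary regularity theory. Its analytic ingredients are H\"ormander's $L^2$ existence theorem and interior estimates for the Laplacian. With these we trivialize the bundle, smoothly up to the boundary, over any bounded convex domain. A sequence of bumps then gives the extension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a complex Lie group with Lie algebra $\g$, and consider a differentiable principal $G$-bundle over a complex manifold, possibly with boundary. Following \cite{Te1}, we call an almost complex structure on the total space a {\it bundle ACS} if both the projection and the action map have complex linear differentials. It is {\it formally integrable} if its Nijenhuis tensor is zero. Over a manifold without boundary we simply say {\it integrable}, since in that case the condition characterizes holomorphic principal bundles \cite{KM}. All manifolds are second countable, and all structures are smooth up to the boundary.

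This article gives a new proof of the following result of Teleman \cite[Theorem 3.1]{Te1}.

\begin{ThIntro}
Let $X$ be an open subset of a complex manifold $\Omega$ such that $\bar X$ is a submanifold with smooth, strictly pseudoconvex boundary $\partial\bar X=\bar X\setminus X$. Let $\Pi$ be a differentiable principal $G$-bundle on $\Omega$. Then every formally integrable bundle ACS $J$ on $\Pi|_{\bar X}$ is the restriction of an integrable bundle ACS $J'$ on $\Pi|_{\Omega'}$, for some open neighborhood $\Omega'$ of $\bar X$.
\end{ThIntro}

Here $G$ is arbitrary, $\bar X$ need not be compact, and no holomorphic trivializations are assumed to exist at boundary points. The question goes back to Donaldson \cite[p. 102]{Do}. He asked whether a topologically trivial holomorphic vector bundle on the closure of a bounded strictly pseudoconvex domain in $\C^n$ has a holomorphic frame which is smooth up to the boundary, and he settled the case $n=2$. The general case follows from Theorem \ref{Main} and the Oka--Grauert principle.

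The proof in \cite{Te1} rests on Catlin's Newlander--Nirenberg theorem for manifolds with pseudoconvex boundary \cite{Ca}, applied to the total space. This gives a trivialization on an unspecified neighborhood of a boundary point. The passage from local to global follows the collar theorem of Hill and Nacinovich \cite{HN1,HN2}. It uses Zorn's lemma, Godement's extension theorem for sections of \'etale spaces, and a lemma of Nacinovich which controls all derivatives of a partial extension near the edge of its domain.

Teleman has since given a second proof \cite{Te2}, for compact $\bar X$ and for bundles already known to be locally holomorphically trivial up to the boundary. It proceeds by convex bumps, and its main ingredient is the Oka principle on strictly pseudoconvex manifolds with boundary \cite{DF,Fo}. For vector bundles, Gong \cite{Go} has obtained the local trivializations from integral homotopy formulas. These two articles also treat finite regularity, and \cite{Te2} controls the size of $\Omega'$; we do not address those questions.

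Our proof uses none of these results. We prove the following statement directly.

\begin{PrIntro}
Let $D\subset\C^n$ be a non-empty bounded convex open set, and let $\alpha$ be a smooth $\g$-valued $(0,1)$-form on $\C^n$ such that $\db\alpha+\frac12[\alpha\wedge\alpha]=0$ on $D$. There is a smooth map $g:\C^n\to G$ such that $g^{-1}\db g=\alpha$ on $D$.
\end{PrIntro}

The equation holds on {\it all} of $D$, so the bumps can be fixed in advance and an ordinary induction replaces Zorn's lemma. The domain may have corners, so we can simply intersect with balls. Finally, $g$ is smooth on {\it all} of $\C^n$, so the only gluing needed is multiplication by a cutoff function.

The proposition combines two classical ideas. Moser's deformation method \cite{Mo} reduces it to a linear equation and an ordinary differential equation in $G$. The linear equation is solved on shrinking neighborhoods of $\bar D$, with errors which decay faster than the constants in the interior estimates grow. This is Dufresnoy's method for the scalar $\db$-equation \cite{Du}. The additional point is that our operator $\db+[\alpha\wedge\cdot\,]$ need not have square zero outside $\bar D$. Lemma \ref{Step} deals with this by a Neumann series which requires no integrability.

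\section{Trivializations over convex domains}\label{SectConvex}

Fix a Hermitian inner product on $\g$. In this section forms take values in $\g$, and derivatives of $L^2$ forms are taken in the sense of distributions. For a smooth $(0,1)$-form $\alpha$ put
$$
\db_\alpha:=\db+[\alpha\wedge\cdot\,],\qquad F_\alpha:=\db\alpha+\tfrac12[\alpha\wedge\alpha],
$$
so that $\db_\alpha\db_\alpha v=[F_\alpha,v]$ for any $\g$-valued distribution $v$. For a $G$-valued map $g$, we write $g^{-1}dg$ for the pull-back of the Maurer--Cartan form and $g^{-1}\db g$ for its $(0,1)$-part.

Given $\lambda>0$ and a bounded open set $U\subset\C^n$, let $L^2_q(U)$ be the space of square integrable $(0,q)$-forms, with the norm $\|f\|^2=\int_U|f|^2e^{-\lambda|z|^2}$. The corresponding formal adjoint of $\db$ on functions is
$$
\vartheta\Big(\sum_j f_j\,d\bar z_j\Big)=-\sum_j\Big(\frac{\partial f_j}{\partial z_j}-\lambda\bar z_jf_j\Big).
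$$
Note that it does not depend on $U$. We use H\"ormander's theorem \cite[Lemma 4.4.1]{Ho}, applied to each component, in the following special case.

\begin{thry}\label{Hor}
Let $U\subset\C^n$ be bounded, open and convex, and let $q\geq1$. For any $f\in L^2_q(U)$ with $\db f=0$ there is $w\in L^2_{q-1}(U)$ with $\db w=f$ and $\|w\|\leq\sqrt{2/\lambda}\,\|f\|$.
\end{thry}

For large $\lambda$, a term of order zero is therefore a small perturbation of $\db$.

\begin{lm}\label{Step}
Let $U$ be as above, let $M>0$ and put $\lambda=2(M+1)^2$. Let $\alpha$ be a smooth $(0,1)$-form on $U$ such that the operator $a:=[\alpha\wedge\cdot\,]$ has pointwise norm at most $M$. There are bounded operators $S:L^2_1(U)\to L^2_0(U)$ and $R:L^2_1(U)\to L^2_1(U)$ such that, for every $f$,
$$
f=\db_\alpha Sf+Rf,\qquad \|Sf\|\leq\|f\|,\qquad \vartheta Rf=0,\qquad \|Rf\|\leq\|\db_\alpha Rf\|,
$$
the last inequality holding whenever $\db_\alpha Rf\in L^2_2(U)$. For fixed $M$, both operators depend continuously, in operator norm, on $\alpha$ in the uniform norm.
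\end{lm}

\begin{proof}
Let $P$ be the orthogonal projection of $L^2_1(U)$ onto its closed subspace $\ker\db$, and let $Tf$ be the solution of $\db w=Pf$ of least norm. By Theorem \ref{Hor}, the linear operator $T$ has norm at most $1/(M+1)$. Hence $\|Ta\|\leq M/(M+1)$, and $1+Ta$ has an inverse of norm at most $M+1$. Put
$$
S:=(1+Ta)^{-1}T,\qquad R:=(1-P)(1-aS).
$$
These operators are continuous in $\alpha$, and $\|S\|\leq1$. From $S=T(1-aS)$ we get $\db S=P(1-aS)$, that is, $\db_\alpha S+R=1$.

The form $r=Rf$ is orthogonal to $\ker\db$, which contains $\db\,\cC^\infty_c(U,\g)$. So $\vartheta r=0$. If $\db_\alpha r$ is square integrable, then so is $\db r$. By orthogonality, $r$ is the solution of $\db w=\db r$ of least norm, and Theorem \ref{Hor} with $q=2$ gives
\[
(M+1)\|r\|\leq\|\db r\|\leq\|\db_\alpha r\|+M\|r\|.\qedhere
\]
\end{proof}

We now iterate this decomposition on shrinking domains. A dot stands for $\partial/\partial t$.

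\begin{lm}\label{Linear}
Let $D\subset\C^n$ be a non-empty bounded convex open set. Let $(\alpha_t)_{t\in[0,1]}$ be a family of $(0,1)$-forms on $\C^n$, smooth in $(t,z)$, with $F_{\alpha_t}=0$ on $D$. There is a continuous path $t\mapsto\xi_t$ in $\cC^\infty(\C^n,\g)$ such that $\db_{\alpha_t}\xi_t=\dot\alpha_t$ on $D$.
\end{lm}

\begin{proof}
We omit the index $t$ and write $F$ for $F_{\alpha_t}$. All constants below are independent of $t$. For $k\geq0$ consider the convex open set
$$
D_k:=\{z\in\C^n|\ \mathrm{dist}(z,D)<2^{-k}\}.
$$
Let $M>0$ bound the norm of $[\alpha\wedge\cdot\,]$ on $[0,1]\times D_0$, and put $\lambda=2(M+1)^2$. Denote by $\|\cdot\|_k$ the weighted norm on $D_k$, and by $S_k$, $R_k$ the operators given by Lemma \ref{Step} on $D_k$. Starting from $r_0:=\dot\alpha$, define on $D_k$, for $k\geq1$,
$$
v_k:=S_k(r_{k-1}|_{D_k}),\qquad r_k:=R_k(r_{k-1}|_{D_k}),\qquad u_k:=v_1+\dots+v_k .
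$$
Thus
\begin{equation}\label{telescope}
\db_\alpha v_k=r_{k-1}-r_k,\qquad \db_\alpha u_k=\dot\alpha-r_k\qquad\hbox{on }D_k.
\end{equation}

\smallskip
{\it Decay in $L^2$.} The forms $F$ and $\dot F$ vanish on $D$, so they vanish to infinite order on $\bar D$. By Taylor's formula, the numbers
$$
\varepsilon_k:=\sup_t\Big(\|\dot F\|_k+\sup_{D_k}\big|[F,\cdot\,]\big|\Big)
$$
decay {\it rapidly}, by which we mean that they are $O(2^{-kN})$ for every $N$. Since $\db_\alpha\dot\alpha=\dot F$, formula (\ref{telescope}) gives $\db_\alpha r_k=\dot F-[F,u_k]$, which is square integrable. Lemma \ref{Step} then shows that, for $k\geq1$,
\begin{equation}\label{decay}
\|v_{k+1}\|_{k+1}\leq\|r_k\|_k\leq\|\db_\alpha r_k\|_k\leq\varepsilon_k(1+\|u_k\|_k).
\end{equation}
In particular
$$
1+\|u_{k+1}\|_{k+1}\leq(1+\varepsilon_k)(1+\|u_k\|_k).
$$
As $\|u_1\|_1\leq\|\dot\alpha\|_1$ and $\prod(1+\varepsilon_k)<\infty$, the norms $\|u_k\|_k$ are bounded. By (\ref{decay}), both $\|r_k\|_k$ and $\|v_k\|_k$ decay rapidly.

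\smallskip
{\it Decay in $\cC^m$.} We have $\vartheta r_k=0$ for $k\geq1$. Applying $\vartheta$ to (\ref{telescope}) we find
$$
\vartheta\db_\alpha v_1=\vartheta\dot\alpha,\qquad \vartheta\db_\alpha v_k=0\quad(k\geq2).
$$
The operator $\vartheta\db_\alpha$ equals $-\frac14\Delta$ plus terms of lower order, whose coefficients are smooth on $[0,1]\times\C^n$ and independent of $k$. Every point of $D_{k+1}$ is the center of a ball of radius $2^{-k-1}$ contained in $D_k$, and the weight is bounded below on $D_0$. The standard interior estimate on these balls (Lemma \ref{Interior}) shows that $v_k$ is smooth and that, for every $m$,
$$
\|v_1\|_{\cC^m(D_2)}\leq C_m,\qquad \|v_k\|_{\cC^m(D_{k+1})}\leq C_m2^{k(m+n)}\|v_k\|_k\quad(k\geq2).
$$

\smallskip
{\it Summation.} Mollifying the characteristic function of $D_{k+2}$ at scale $2^{-k-3}$, we obtain $\chi_k\in\cC^\infty_c(D_{k+1})$ with $\chi_k=1$ on $D$ and $\|\chi_k\|_{\cC^m}=O(2^{km})$. For each $m$ the norms $\|\chi_kv_k\|_{\cC^m(\C^n)}$ still decay rapidly. Hence
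$$
\xi:=\sum_{k\geq1}\chi_kv_k
$$
converges in every $\cC^m(\C^n)$, uniformly in $t$. On $D$ its partial sums are the $u_k$, and $r_k\to0$ in $L^2$. So (\ref{telescope}) gives $\db_\alpha\xi=\dot\alpha$ on $D$.

Finally, each $\chi_kv_k$ is continuous in $t$ with values in $L^2$, by the last assertion of Lemma \ref{Step}. It is bounded in $\cC^{m+1}$ and supported in a fixed compact set, so by the Arzel\`a--Ascoli theorem it is continuous with values in $\cC^m$. By uniform convergence, so is $\xi$.
\end{proof}

\begin{pr}\label{Convex}
Let $D\subset\C^n$ be a non-empty bounded convex open set, and let $\alpha$ be a smooth $\g$-valued $(0,1)$-form on $\C^n$ such that $F_\alpha=0$ on $D$. There is a smooth map $g:\C^n\to G$ such that $g^{-1}\db g=\alpha$ on $D$.
\end{pr}

\begin{proof}
We may assume $0\in D$. For $t\in[0,1]$ let $\alpha_t$ be the pull-back of $\alpha$ by $z\mapsto tz$. Then $\alpha_0=0$ and $\alpha_1=\alpha$. Moreover $F_{\alpha_t}=0$ on $D$, because $tD\subset D$. Take $\xi_t$ from Lemma \ref{Linear} and solve, for each $z\in\C^n$, the ordinary differential equation
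$$
g_t^{-1}\dot g_t=\xi_t,\qquad g_0=e.
$$
The solution exists on all of $[0,1]$: left translates of solutions are solutions, so the local existence time does not depend on the initial point. By smooth dependence on parameters, $g_t$ is smooth in $z$, and its $z$-derivatives are of class $\cC^1$ in $t$.

Put $\beta_t:=g_t^{-1}\db g_t$. The Maurer--Cartan equation, evaluated on the pairs $(\partial/\partial t,\partial/\partial\bar z_j)$, gives
$$
\dot\beta_t=\db\xi_t+[\beta_t,\xi_t],\qquad\beta_0=0.
$$
At each point of $D$, the form $\alpha_t$ solves the same linear initial value problem. Hence $\beta_t=\alpha_t$ on $D$, and we take $g:=g_1$.
\end{proof}

\section{Extension across the boundary}\label{SectExt}

We can now prove the extension theorem.

\begin{thry}\label{Main}
Let $X$ be an open subset of a complex manifold $\Omega$ such that $\bar X$ is a submanifold with smooth, strictly pseudoconvex boundary $\partial\bar X=\bar X\setminus X$. Let $\Pi$ be a differentiable principal $G$-bundle on $\Omega$. Then every formally integrable bundle ACS $J$ on $\Pi|_{\bar X}$ is the restriction of an integrable bundle ACS $J'$ on $\Pi|_{\Omega'}$, for some open neighborhood $\Omega'$ of $\bar X$.
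\end{thry}

We enlarge $X$ by Grauert's bumping method \cite{Gr}, as is done in the compact case in \cite{Te2}. On each bump we declare a smooth continuation of a holomorphic section to be holomorphic, as in \cite{Te1}. First we recall how a bundle ACS is described by forms (compare \cite{KM}).

\begin{re}\label{Forms}
Let $s$ be a smooth section of $\Pi$ over an open set $U$. Given a bundle ACS, the antilinear part of $ds$ is vertical, so it is a $\g$-valued $(0,1)$-form $\alpha$ on $U$. This gives a bijection between bundle ACS on $\Pi|_U$ and such forms. Indeed, in the trivialization $(z,h)\mapsto s(z)h$, the $(1,0)$-forms of the structure corresponding to $\alpha$ are spanned by those of $U$ and by the components of $\omega=h^{-1}dh+\Ad_{h^{-1}}\alpha$. We need two consequences.
\begin{enumerate}
\item The identity $d\omega+\frac12[\omega\wedge\omega]=\Ad_{h^{-1}}(d\alpha+\frac12[\alpha\wedge\alpha])$ shows that the $(0,2)$-part of $d\omega$ is $\Ad_{h^{-1}}F_\alpha$. So the structure is integrable if and only if $F_\alpha=0$. By the Maurer--Cartan equation, this holds whenever $\alpha=g^{-1}\db g$.
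\item Replacing $s$ by $sf$, with $f:U\to G$, replaces $\alpha$ by $\Ad_{f^{-1}}\alpha+f^{-1}\db f$. This rule is affine in $\alpha$, so bundle ACS can be patched by partitions of unity.
\end{enumerate}
If $\alpha=g^{-1}\db g$, the rule in (2) shows that the section $sg^{-1}$ is holomorphic. Proposition \ref{Convex}, applied to small balls, thus also recovers the fact that an integrable bundle ACS is a holomorphic structure.
\end{re}

\begin{proof}[Proof of Theorem \ref{Main}]
Choose a smooth function $\rho:\Omega\to\R$ with $X=\{\rho<0\}$, $\partial\bar X=\{\rho=0\}$, and $d\rho\neq0$ on $\partial\bar X$. By a {\it ball} we mean a Euclidean ball which is relatively compact in a holomorphic chart over which $\Pi$ is differentiably trivial. Convexity and $\cC^2$-norms on a ball refer to its chart.

\begin{cl}
There are balls $B_k$, compact sets $K_k\subset B_k$, and open sets $X=X_0\subset X_1\subset\cdots$ whose union contains $\bar X$, such that for every $k\geq1$
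$$
X_{k-1}\cap B_k\ \hbox{ is non-empty and convex},\qquad X_k\subset X_{k-1}\cup K_k .
$$
The sequence may be finite or infinite.
\end{cl}

We begin with Narasimhan's classical change of coordinates. Let $p\in\partial\bar X$. By strict pseudoconvexity, the Levi form of $e^{c\rho}$ at $p$ is positive definite for large $c>0$. In coordinates centered at $p$ we then have
$$
e^{c\rho}=1+\mathrm{Re}\,Q(z)+H(z)+O(|z|^3),
$$
where $H$ is a positive definite Hermitian form and $Q$ is a holomorphic polynomial with $Q(0)=0$ and $dQ(0)\ne0$. In a chart having $Q$ as its first coordinate, the real Hessian of $e^{c\rho}$ is positive definite at $p$, hence on the closure of every sufficiently small ball centered at $p$.

Cover the closed set $\partial\bar X$ by a sequence of such balls $B_i$, locally finite in $\Omega$, with corresponding constants $c_i$. Choose $\delta_i>0$ such that $e^{c_i(\rho-\psi)}$ is convex on $B_i$ for every real function $\psi$ with $\|\psi\|_{\cC^2(\bar B_i)}\leq\delta_i$. Choose non-negative functions $\varphi_k\in\cC^\infty_c(B_k)$ with $\sum\varphi_k>0$ on $\partial\bar X$, and put $K_k:=\supp(\varphi_k)$. Each $K_k$ meets only finitely many $\bar B_i$. After multiplying $\varphi_k$ by a small positive constant, we may therefore assume
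$$
\|\varphi_k\|_{\cC^2(\bar B_i)}\leq2^{-k}\delta_i\qquad\hbox{for all }i,\ k.
$$
Put
$$
X_k:=\{\rho<\varphi_1+\dots+\varphi_k\}.
$$
These sets increase, their union contains $\bar X$, and $X_k\subset X_{k-1}\cup K_k$. Each $X_k\cap B_i$ is a sublevel set of a convex function on $B_i$, and it contains $X\cap B_i\neq\emptyset$. This proves the claim.

\smallskip
We now construct bundle ACS $J_k$ on the whole of $\Pi$ such that $J_k$ is integrable over $X_k$ and agrees with $J_{k-1}$ over $X_{k-1}$. The local forms of $J$ are smooth up to the boundary, so they extend smoothly across it. By Remark \ref{Forms}\,(2), $J$ extends to a bundle ACS $J_0$ on $\Pi$. It is integrable over $X_0=X$.

Suppose that $J_{k-1}$ has been constructed, and let $\alpha$ be its form in a trivialization near $\bar B_k$. After a cutoff outside $\bar B_k$, we may regard $\alpha$ as a form on $\C^n$. Proposition \ref{Convex} gives a smooth map $g:\C^n\to G$ with $g^{-1}\db g=\alpha$ on $X_{k-1}\cap B_k$. Choose $\eta\in\cC^\infty_c(B_k)$ equal to $1$ near $K_k$. Let $J_k$ be equal to $J_{k-1}$ outside $B_k$, and be given over $B_k$ by the form
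$$
(1-\eta)\,\alpha+\eta\,g^{-1}\db g .
$$
Then $J_k=J_{k-1}$ over $X_{k-1}$. Near $K_k$ the form is $g^{-1}\db g$, so $J_k$ is integrable there as well. Hence $J_k$ is integrable over $X_k$.

The restrictions of the $J_k$ to the increasing open sets $X_k$ define an integrable bundle ACS $J'$ over $\Omega':=\bigcup_kX_k\supset\bar X$. It agrees with $J$ over $X$, and therefore over $\bar X$ by continuity.
\end{proof}

\section{Appendix. Interior estimates on small balls}

For completeness we recall the estimate used in Lemma \ref{Linear}, with its dependence on the radius.

\begin{lm}\label{Interior}
Let $B\subset\C^n$ be a ball with center $z$ and radius $\delta\leq1$. Let $L$ be a differential operator of order at most one on $\g$-valued functions, with coefficients smooth on $\bar B$. Suppose that $v\in L^2(B,\g)$ satisfies $\Delta v+Lv=f$, with $f$ smooth on $\bar B$. Then $v$ is smooth on $B$, and
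$$
|\partial^\gamma v(z)|\leq C\delta^{-m-n}\big(\|v\|_{L^2(B)}+\|f\|_{\cC^{m+n}(\bar B)}\big)\qquad\hbox{for }|\gamma|\leq m.
$$
The constant $C$ depends only on $m$, $n$, $\dim\g$ and a bound for the $\cC^{m+n}$-norms of the coefficients of $L$.
\end{lm}

\begin{proof}
Suppose first that $B$ is the unit ball. For $\chi\in\cC^\infty_c(B)$ we have
$$
(1-\Delta)(\chi v)=\big(\chi+\chi L-[\Delta,\chi]\big)v-\chi f,
$$
and the operator in parentheses on the right has order at most one. By the Fourier transform, $(1-\Delta)^{-1}$ maps $H^{s-1}(\R^{2n})$ boundedly into $H^{s+1}(\R^{2n})$. So $v\in H^s_{\rm loc}$ implies $v\in H^{s+1}_{\rm loc}$, with
$$
\|\chi v\|_{H^{s+1}}\leq C\big(\|\chi'v\|_{H^s}+\|\chi f\|_{H^{s-1}}\big)
$$
for any $\chi'\in\cC^\infty_c(B)$ equal to $1$ near $\supp(\chi)$. Thus $v$ is smooth. The estimate follows by taking $s=0,\dots,m+n$ with nested cutoffs, and using the Sobolev embedding $H^{m+n+1}(\R^{2n})\subset\cC^m$.

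In general, apply this to $x\mapsto v(z+\delta x)$. The rescaling does not increase the norms of the coefficients or of the right hand side. It multiplies the $L^2$-norm by $\delta^{-n}$, and $\partial^\gamma v(z)$ by $\delta^{|\gamma|}$.
\end{proof}

\end{document}
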